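# Stability and a fluctuation transition in largest-fragment splitting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Rodgers–Hassan process, in which the largest fragment is broken with probability $p$ and a uniformly chosen fragment is broken otherwise. We prove that a single stable distribution is reached almost surely, for every $p>0$, every splitting density and every finite initial state. For uniform cuts we also find the exact order of the corrections, which changes at $p=1/2$. With $n$ fragments and $p\ge 1/2$, the largest length has Gaussian relative fluctuations of order $n^{-1/2}$. For $p<1/2$ the corrections to both the largest length and the scaling function are asymptotic to multiples of $Wn^{-\theta}(\log n)^{-3/2}$. Here $\theta=(\sqrt2-\sqrt{1-p})^2$, and the random amplitude $W$ is almost surely non-zero.

## 1. Introduction

When a body is broken repeatedly at random, the rescaled distribution of its pieces often settles to a fixed shape. Rate equations predict this shape for many breaking rules [1–3]. They do not by themselves show that an individual sample reaches it, or how quickly.

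In this paper we answer both questions for a process of Rodgers and Hassan [1]. We start with $n_0$ fragments of arbitrary positive lengths summing to one. At each step the largest fragment is selected with probability $p\in(0,1]$. With probability $q=1-p$ a fragment is selected uniformly from all those present, as in the rate (21) of [1]. The selected fragment is cut in proportions $U$ and $1-U$, where $U$ has a symmetric density $f$. Model A of [1] is the case $p=1$, and Model B is the case $f=1$.

For Model B, Rodgers and Hassan found the stationary density $px^{p-1}$ of lengths measured in units of the largest length. They left open whether every initial state leads to their stationary solutions.

Let $L_n$ be the largest length when there are $n$ fragments, and let $\Phi_n(x)$ be the proportion of fragments of length at most $xL_n$. Put

$$\kappa(\lambda)=2\mathbb E U^\lambda-1,\qquad H=-\kappa'(1),\qquad c=(H^{-1}-q)/p .$$

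**Theorem 1.** *For every $p\in(0,1]$, every $f$ and every initial state, almost surely $nL_n\to c$ and $\Phi_n$ converges weakly to the distribution $\Phi$ determined by*

$$\int_0^1x^\lambda\,d\Phi(x)=\frac{p\kappa(\lambda)}{1-\lambda-q\kappa(\lambda)},\qquad 0<\lambda<1. \tag{1}$$

*For $f=1$ this gives $c=(1+p)/p$ and $\Phi(x)=x^p$.*

The next two theorems concern $f=1$, again from any initial state.

**Theorem 2.** *If $p\ge1/2$, then $\sqrt n\,(nL_n/c-1)$ converges in law to a centred Gaussian with the variance $\sigma^2\in(0,\infty)$ given in (25). Also $\Phi_n(x)-x^p=O(n^{-1/2+\epsilon})$ almost surely, for all $x\in(0,1)$ and $\epsilon>0$.*

**Theorem 3.** *If $p<1/2$, put $\theta=(\sqrt2-\sqrt q)^2<1/2$ and $\rho=\sqrt{2q}-1$. There is a finite random variable $W$, whose law has no atoms, such that almost surely*

$$n^\theta(\log n)^{3/2}\,(nL_n/c-1)\to W \tag{2}$$

*and, for all $x\in(0,1)$,*

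$$n^\theta(\log n)^{3/2}\,\big(\Phi_n(x)-x^p\big)\to pW\big[x^p-x^{-\rho}\big(1+(1-\rho)\log x\big)\big]. \tag{3}$$

Three lines of earlier work are close to these results. The first concerns $p=1$, which is Kakutani's splitting process. For uniform cuts, Lootgieter, van Zwet and Pyke proved the strong laws [4–6]. Pyke and van Zwet proved a central limit theorem [7], and Daly and Wade recently added a Berry–Esseen bound [8]. Liu considers general kernels [9].

The second is the transition found by Dean and Majumdar [10] and proved by Janson and Neininger [11]. In our terms this is again the case $p=1$. The fluctuations stop being Gaussian when a complex zero of $\kappa$ has real part above $1/2$, which never happens for uniform binary cuts.

The third concerns other selection rules. Brennan and Durrett treat fragments that split independently at a rate given by a power of their length [12]. Maillard and Paquette select by a continuously distributed quantile of the size-biased length distribution [13]. Neither class contains our process, and we know of no earlier limit theorem for $0<p<1$. In that range the sub-populations interact, so the recursion used at $p=1$ is not available.

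We borrow the use of passage times from [4,5]. Entropy was used for splitting processes in [13], and Azuma's inequality in [9]. The power $3/2$ in (2), and the function $h$ of section 7, have counterparts in branching Brownian motion with absorption [14,15].

Sections 2 and 3 derive an exact identity for the passage times, and section 4 deduces Theorem 1. Sections 5–7 treat the fluctuations of $L_n$, and section 8 those of $\Phi_n$.

## 2. The model

We measure time by the number $k$ of fragments and write $Y_k=(y_1\ge\dots\ge y_k)$, with history $\mathcal F_k$. The selected length is $\ell_k=y_{J_k}$. The rank $J_k$ equals $1$ with probability $p+q/k$ and takes each other value with probability $q/k$. The ranks $J_k$ and the cuts $U_k$ are all independent. Set

$$X_k=kL_k/c,\qquad b_k=\log X_k,\qquad \mu(\lambda)=\lambda+q\kappa(\lambda).$$

The function $\mu$ is convex, with $\mu(0)=q$ and $\mu(1)=1$, and $0<\mu<1$ on $(0,1)$. Also $\mu'(1)=pcH$, and $c>1$ because $H\le\log2$. The letter $C$ denotes varying constants, which may be random in almost sure statements.

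For a function $\varphi$ write $\langle Y_k,\varphi\rangle=\sum_i\varphi(y_i)$ and

$$D\varphi(y,U)=\varphi(Uy)+\varphi((1-U)y)-\varphi(y),\qquad A\varphi(y)=\mathbb E\,D\varphi(y,U).$$

Then $Ay^\lambda=\kappa(\lambda)y^\lambda$, and the conditional mean increment of $\langle Y_k,\varphi\rangle$ is $(q/k)\langle Y_k,A\varphi\rangle+pA\varphi(L_k)$. Let $\|\varphi\|_k$ be the supremum of $|\varphi|$ on $(0,\max(L_k,c/k)]$. The operator norm of $A$ is at most $3$.

Call a non-random sequence $(\varphi_k)$ *harmonic* if $\varphi_{k+1}=T_k\varphi_k$, where $T_k=\exp(-qA\log(1+1/k))$. An example is $k^{-q\kappa(\lambda)}y^\lambda$. For a harmonic sequence,

$$\langle Y_{k+1},\varphi_{k+1}\rangle-\langle Y_k,\varphi_k\rangle=pA\varphi_k(L_k)+\Delta_k(\varphi)+\varepsilon_k(\varphi). \tag{4}$$

Here $\Delta_k(\varphi)$ is $D\varphi_{k+1}(\ell_k,U_k)$ minus its conditional mean given $\mathcal F_k$, and

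$$\varepsilon_k(\varphi)=\big\langle Y_k,[(1+qA/k)T_k-1]\varphi_k\big\rangle+p\,[A(T_k-1)]\varphi_k(L_k). \tag{5}$$

The two operators in square brackets have norms $O(k^{-2})$ and $O(k^{-1})$. Hence

$$|\Delta_k(\varphi)|\le C\|\varphi_k\|_k,\qquad |\varepsilon_k(\varphi)|\le C\|\varphi_k\|_k/k. \tag{6}$$

We need a rough bound on $L_k$. Let $e_k=\mathbb E\langle Y_k,y^2\rangle$. Since $\kappa(2)<0$ and $\langle Y_k,y^2\rangle\le L_k$,

$$e_k-e_{k+1}\ge p|\kappa(2)|\,\mathbb EL_k^2\ge p|\kappa(2)|\,e_k^2 .$$

Thus $e_k=O(1/k)$. As $L_k$ is non-increasing, summing from $k$ to $2k$ gives $\mathbb EL_{2k}^2=O(k^{-2})$. Markov's inequality and the Borel–Cantelli lemma along powers of two now give, almost surely,

$$L_k=O(k^{-1}\log k). \tag{7}$$

We use the following truncation in all martingale estimates. Suppose we know that $L_k=O(d_k)$ almost surely, with $d_k$ non-random. We fix $K$ and multiply $\Delta_k$ by the indicator of $\{L_k\le Kd_k\}$. This preserves the martingale property and makes the bound (6) non-random. It changes nothing on an event whose probability tends to one as $K\to\infty$.

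## 3. Passage times

For integers $m\ge1$ let $\tau_m$ be the first $k$ with $L_k\le c/m$. If $j=\lfloor c/L_k\rfloor$, then $1\le j\le ck$ and $\tau_j\le k<\tau_{j+1}$. Therefore

$$\tau_j-j-1\le k(1-1/X_k)\le\tau_{j+1}-(j+1). \tag{8}$$

We now construct a harmonic sequence that measures $\tau_m-m$.

In a logarithmic length variable $a$, the operator $A$ is convolution with $2\nu-\delta_0$, where $\nu$ is the law of $-\log U$. For real $u$ let $\pi_u$ be the convolution exponential of $qu(2\nu-\delta_0)$. Its Laplace transform is $e^{q\kappa(\lambda)u}$, it has an atom $e^{-qu}$ at zero, and it is positive for $u\ge0$. The signed measure $\zeta(dv)=\delta_0(dv)-2qv\,\nu(dv)$ has transform $\mu'(\lambda)$. Comparing transforms gives

$$(\zeta*\pi_u)(dv)=(1-v/u)\,\pi_u(dv),\qquad u>0. \tag{9}$$

Next put

$$\chi(a)=e^a/H-\sum_{j\ge0}(2\nu)^{*j}([0,a)),$$

so that $A\chi=\mathbf 1_{a>0}$. The sum is the mean number of pieces longer than $e^{-a}$ that ever arise from a unit fragment. Since $U$ has a density, it equals $e^a/H+O(e^{\eta a})$ as $a\to\infty$, for some $\eta\in(0,1)$. This is the renewal theorem with exponential remainder ([16]; in this form, [11, Theorem 3.1]). Hence $|\chi(a)|\le Ce^{\eta a}$ for all real $a$.

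Define

$$\psi(u,\cdot)=\zeta*\pi_u*\chi,\qquad \Gamma(u,a)=A\psi(u,a)=(\zeta*\pi_u)([0,a)),\qquad\Gamma_0(u)=\Gamma(u,u).$$

For $a\le0$ we have $\psi=pc\,e^a$ and $\Gamma=0$. The bound on $\chi$ gives

$$|\psi(u,u+b)|\le Ce^{\mu(\eta)u+\eta b},\qquad u\ge-1,\ b\in\mathbb R. \tag{10}$$

The measure (9) changes sign only at $v=u$, so

$$\Gamma(u,a)\le\Gamma_0(u)\quad\text{and}\quad\Gamma_0(u)\ge e^{-qu},\qquad u>0. \tag{11}$$

To normalise $\Gamma_0$, note that $e^{-v}\pi_u(dv)$ is the law at time $u$ of a compound Poisson process $S_u$ with mean $qHu<u$. The process $u-S_u$ has no upward jumps, and it first reaches each level $x>0$ at a finite time $t_x$. Kendall's identity [17] states that $(x/u)\,\mathbb P(u-S_u\in dx)\,du=\mathbb P(t_x\in du)\,dx$. Thus

$$\int_0^\infty e^{-u}\Gamma_0(u)\,du=\iint_{x,u>0}e^{-x}\frac xu\,\mathbb P(u-S_u\in dx)\,du=\int_0^\infty e^{-x}dx=1.$$

Equivalently, $\int_0^m\Gamma_0(\log(m/t))\,dt=m$.

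Fix $m>n\ge n_0$ and put $u_k=\log(m/k)$. The sequence $\psi_k(y)=\psi(u_k,\log(my/c))$ is harmonic. If $\tau_m\le2m$, conservation of length gives $\langle Y_{2m},\psi_{2m}\rangle=pm$. Summing (4) then gives the identity

$$\sum_{k=n}^{2m-1}\Gamma(u_k,u_k+b_k)-\sum_{k=n}^{m-1}\Gamma_0(u_k)=-\frac{I+M+E}{p}, \tag{12}$$

in which the terms of the first sum vanish for $k\ge\tau_m$, and

$$I=\langle Y_n,\psi_n\rangle-p\int_0^n\Gamma_0(\log\tfrac mt)\,dt,\qquad M=\sum_{k=n}^{2m-1}\Delta_k(\psi),$$

$$E=\sum_{k=n}^{2m-1}\varepsilon_k(\psi)+p\sum_{k=n}^{m-1}\int_k^{k+1}\big[\Gamma_0(u_k)-\Gamma_0(\log\tfrac mt)\big]dt .$$

By (11), $|\Gamma_0(u)-\Gamma_0(u')|\le\max_{a\in\{u,u'\}}|\Gamma(u,a)-\Gamma(u',a)|$. Since $\partial_u\Gamma=qA^2\psi$, this and (6) give

$$|E|\le C\sum_{k=n}^{2m-1}\|\psi_k\|_k/k. \tag{13}$$

By (7) and (10), $\|\psi_k\|_k\le C(m/k)^{\mu(\eta)}\log m$ for $k\le 2m$, and $\Gamma_0(u)\le Ce^{\mu(\eta)u}$. These bounds control $I$ and $E$ directly. They control $M$ through Azuma's inequality and the Borel–Cantelli lemma. For fixed $n$ we obtain, almost surely,

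$$|I|+|M|+|E|=O(m^\gamma)\qquad\text{for every }\gamma>\max(\mu(\eta),1/2). \tag{14}$$

## 4. The stationary state

Take $n=n_0$ and choose $\gamma<1$ in (14). If $\tau_m<m$, then by (11) the left side of (12) is at most

$$-\sum_{k=\tau_m}^{m-1}(k/m)^q\le-(m-\tau_m)/4 .$$

Hence $\tau_m\ge m-O(m^\gamma)$, and (8) gives

$$X_k\ge1-O(k^{\gamma-1}). \tag{15}$$

For the opposite bound we use the entropy $\langle Y_k,-y\log y\rangle$, which is at most $\log k$. Its conditional mean increment is

$$H\Big(\frac qk+pL_k\Big)=\frac1k+pcH\,\frac{X_k-1}{k}.$$

Its martingale increments are $O(L_k)$, so their sum converges by (7). The partial sums of $\sum(X_k-1)/k$ are therefore bounded above. Together with (15), this shows that $\sum|X_k-1|/k<\infty$.

If $X_n\ge1+2\delta$, monotonicity of $L_k$ gives $X_k\ge1+\delta$ whenever $(1+\delta)/(1+2\delta)\le k/n\le1$. Such a block contributes a fixed positive amount to the convergent series, so this happens for only finitely many $n$. Thus $X_n\to1$, and consequently $\tau_m/m\to1$.

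Finally apply (4) to $\varphi_k=k^{-q\kappa(\lambda)}y^\lambda$ with $0<\lambda<1$. The first term on the right is asymptotic to $p\kappa(\lambda)c^\lambda k^{-\mu(\lambda)}$. By (6) the $\varepsilon_k$ are summable and $\sum k^{\mu(\lambda)-1}\Delta_k$ converges. Kronecker's lemma then gives $\sum_{k<n}\Delta_k=o(n^{1-\mu(\lambda)})$, and so

$$\frac1n\sum_i(y_i/L_n)^\lambda\to\frac{p\kappa(\lambda)}{1-\mu(\lambda)}.$$

This holds almost surely for all rational $\lambda\in(0,1)$. By analyticity these moments determine a probability law on $[0,1]$, and Theorem 1 follows. For $p=1$, (1) is the Mellin transform of $2x^{-2}\int_0^xyf(y)\,dy$, the Model A solution of [1].

## 5. Uniform cuts

From now on $f=1$. Then $\kappa(\lambda)=(1-\lambda)/(1+\lambda)$, and $\chi(a)$ equals $2e^a$ for $a\le0$ and $1$ for $a>0$. Every $\eta\in(0,1)$ is therefore allowed in (10). With $r=\sqrt{2q}$, $\rho=r-1$ and $\mu_*=2r-1-q$, we have

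$$\mu(\lambda)=\mu_*+\frac{(\lambda-\rho)^2}{1+\lambda}. \tag{16}$$

If $p<1/2$, then $0<\rho<1$ and $\mu_*=1-\theta\in(1/2,1)$. If $p\ge1/2$, then $\mu_*\le\mu(0)\le1/2$. In both cases (14) holds for every $\gamma>\gamma_0:=\max(\mu_*,1/2)$.

On $(0,\infty)$ the measure $\pi_u$ has density $2qu\,e^{-qu-v}B(2quv)$, where

$$B(z)=\sum_{j\ge0}\frac{z^j}{j!(j+1)!}\le Ce^{2\sqrt z}(1+z)^{-3/4}$$

by the standard asymptotics of the modified Bessel function. Suppose that $u>0$, $u+b>0$ and $|b|\le K$. Using (9) and $2\sqrt{u(u+v)}\le2u+v$, we find

$$0\le\Gamma_0(u)-\Gamma(u,u+b)=2q\int_0^bv\,e^{-(1+q)u-v}B(2qu(u+v))\,dv\le\frac{Cb^2e^{\mu_*u}}{(1+u)^{3/2}}.$$

Also $\Gamma(u,a)\to1$ as $u\to0$ and $a\downarrow0$. The terms of (12) with $k$ between $m$ and $\tau_m$ therefore add up to $(1+o(1))(\tau_m-m)$. For fixed $n$ and $m\to\infty$, (12) becomes

$$(1+o(1))(\tau_m-m)=Q-(I+M+E)/p, \tag{17}$$

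$$0\le Q\le C\sum_{n\le k<\min(\tau_m,m)}(m/k)^{\mu_*}(1+u_k)^{-3/2}\,b_k^2 . \tag{18}$$

This gives a rate of convergence. Fix $\gamma\in(\gamma_0,1)$ and let $N_m=\max_{j\le m}|\tau_j-j|/j^\gamma$. For $k<\tau_m$ the index in (8) satisfies $j+1\le m$, so $|b_k|\le C(1+N_m)k^{\gamma-1}$. In (18), use this bound for one factor $b_k$ and use $b_k\to0$ for the other. The result is $Q=o(1)(1+N_m)m^\gamma$.

By (14) and (17), $|\tau_m-m|/m^\gamma\le C+N_m/2$ for all large $m$, so $N_m$ is bounded. Almost surely, therefore,

$$\tau_m-m=O(m^\gamma),\qquad b_k=O(k^{\gamma-1})\qquad\text{for every }\gamma>\gamma_0. \tag{19}$$

Put $s_m=m^{\gamma_0}(\log m)^{-3/2}$. Since $\log m\le(1+u_k)(1+\log k)$ for $k\le m$, (18) also gives

$$Q\le Cs_m\sum_{k\ge n}k^{-\gamma_0}(1+\log k)^{3/2}b_k^2, \tag{20}$$

and this series converges by (19).

For finer estimates we need an integral formula for $\psi$. On the strip $0<\operatorname{Re}\lambda<1$ the two-sided Laplace transform of $\chi$ is $1/(\lambda\kappa(\lambda))$. Invert the transform of $\psi$ and close the contour to the left. For $u+b>0$ this gives

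$$\psi(u,u+b)=\frac1{2\pi i}\oint e^{\mu(\lambda)u}g_b(\lambda)\mu'(\lambda)\,d\lambda,\qquad g_b(\lambda)=\frac{e^{\lambda b}}{\lambda\kappa(\lambda)}, \tag{21}$$

where the contour encloses $-1$ and $0$ but not $1$.

If $p\le1/2$ we may use the circle $\lambda(\omega)=re^{i\omega}-1$. At $p=1/2$ it passes through $0$, but the pole there is cancelled by $\mu'(0)=0$. On this circle $\mu=\mu_*-2r(1-\cos\omega)$, so

$$\psi(u,u+b)=-\frac r\pi e^{\mu_*u}\int_{-\pi}^{\pi}e^{-2ru(1-\cos\omega)}\operatorname{Im}g_b(\lambda(\omega))\,\sin\omega\,d\omega . \tag{22}$$

For $u\ge0$ and $b>-u$ we also have

$$|e^{\lambda(\omega')b}|\le e^{\rho b}e^{ru(1-\cos\omega)},\qquad|\omega'|\le|\omega|\le\pi. \tag{23}$$

## 6. The case $p\ge1/2$

We first show that, for $u\ge-1$ and $b\le K$,

$$|\psi(u,u+b)|\le\frac{Ce^{u/2}}{(2+u)^{1/2}},\qquad|\psi(u,u+b)-\psi(u,u)|\le\frac{Ce^{u/2}(1+|b|)^2}{(2+u)^{3/2}}. \tag{24}$$

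If $p>1/2$ or $u\le1$, both bounds follow from (10) with $\eta$ small. So let $p=1/2$ and $u\ge1$, and suppose first that $u+b>0$. By (23), $|g_b\sin\omega|\le Ce^{u(1-\cos\omega)}$, and (22) gives the first bound. The function $g_b-g_0=\kappa^{-1}\int_0^be^{\lambda v}dv$ is regular on the circle and real at $\omega=0$. Its imaginary part is therefore at most $C|\omega|(1+|b|)^2e^{u(1-\cos\omega)}$ in modulus, which gives the second bound. If $u+b\le0$, both bounds follow from $|\psi(u,u+b)|\le2$, from $|b|\ge u$, and from the first bound at $b=0$.

Take $n=n_0$. By (13), (20) and (24), each of $I$, $E$ and $Q$ is $o(\sqrt m)$. The truncated increments of $M/\sqrt m$ are at most $C[k(2+u_k)]^{-1/2}\le C(\log m)^{-1/2}$. By the martingale central limit theorem [18, Corollary 3.1], it remains to show that the sum of their conditional variances converges in probability to a constant.

Let $\xi$ be independent of $U$, with law $p\delta_1+qp\,x^{p-1}dx$ on $(0,1]$. Put

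$$\psi^{(t)}(x)=\psi\big(\log(1/t),\log(x/t)\big),\qquad v(t)=\operatorname{Var}D\psi^{(t)}(\xi,U).$$

By Theorem 1, the conditional law of $k\ell_k/c$ converges to that of $\xi$. The function $\psi^{(t)}(x)$ is jointly continuous except at $x=t$. Hence the conditional variance of $\Delta_k(\psi)$ tends to $v(t)$ when $k/m\to t\in(0,2]$ with $t\ne1$. Moreover $v(t)=0$ for $t>1$, since $D$ annihilates linear functions. By bounded convergence, the terms with $k\ge\delta m$ contribute $\int_\delta^1v(t)\,dt$ in the limit.

For $k<\delta m$ we use the second bound in (24), since adding a constant to $\psi_{k+1}$ does not change $\Delta_k$. The conditional variance of the truncated $\Delta_k/\sqrt m$ is at most

$$Ck^{-1}(2+u_k)^{-3}\,\mathbb E\big[(k\ell_k)^{-p/2}\mid\mathcal F_k\big].$$

Now let $e_k=\mathbb E\langle Y_k,y^{-p/2}\rangle$. Since $L_k\ge1/k$, we have $e_{k+1}\le(1+q\kappa(-p/2)/k)e_k+Ck^{p/2}$. As $q\kappa(-p/2)<1+p/2$, this gives $e_k=O(k^{1+p/2})$, so $\mathbb E(k\ell_k)^{-p/2}$ is bounded. The terms with $k<\delta m$ thus contribute $O(|\log\delta|^{-2})$ in mean, uniformly in $m$. By Fatou's lemma this also shows that $v$ is integrable.

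It follows from (17) that $(\tau_m-m)/\sqrt m$ is asymptotically centred Gaussian, with variance

$$\sigma^2=p^{-2}\int_0^1v(t)\,dt . \tag{25}$$

This is positive, because $D\psi^{(t)}(1,U)$ has a jump of size $t^q$ at $U=t$ for every $t\in(0,1)$ other than $1/2$. Finally $\{X_n\le n/m\}=\{\tau_m\le n\}$. Taking $m=\lfloor n-z\sqrt n\rfloor$ for real $z$ proves the central limit theorem in Theorem 2.

As a check, take $p=1$, so that $\psi=\chi$. Direct integration gives $v(t)=2t/3$ for $t\le1/2$ and $v(t)=4/t-2-2t/3-4/(3t^2)$ for $t>1/2$. Hence $c^2\sigma^2=16\log2-10$, which is the constant of [7,8].

## 7. The case $p<1/2$

Here $\gamma_0=\mu_*>1/2$. Define

$$h(x)=\partial_\lambda\Big[\frac{x^\lambda}{\lambda\kappa(\lambda)}\Big]_{\lambda=\rho},\qquad h_k(y)=k^{-\mu_*}h(ky/c),\qquad Z_k=\langle Y_k,h_k\rangle+\frac{pk^\theta}{\theta\rho^2}.$$

Since $\rho>0$, both $h(x)$ and $xh'(x)$ are bounded on bounded intervals. Since $\mu'(\rho)=0$, the sequence $h_k$ is the $\lambda$-derivative at $\rho$ of the harmonic sequence $k^{-\mu(\lambda)}(ky/c)^\lambda/(\lambda\kappa(\lambda))$, so it is harmonic too. Also $Ah(e^b)=V(b)-\rho^{-2}$, where $V(b)=\int_0^bve^{\rho v}dv$. Equation (4) gives

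$$Z_{k+1}-Z_k=pk^{-\mu_*}V(b_k)+\Delta_k(h)+\varepsilon_k(h)+O(k^{-1-\mu_*}), \tag{26}$$

where the last term is non-random. By (6), (19) and $\mu_*>1/2$, each of the four series converges. Thus $Z_k$ has an almost sure limit $Z$.

We next relate $\psi$ to $h$. Let $u\ge1$ and $-u<b\le K$. The function $\operatorname{Im}g_b(\lambda(\omega))$ is odd in $\omega$, with derivative $rh(e^b)$ at zero. By Taylor's theorem and (23), it differs from $rh(e^b)\sin\omega$ by at most

$$C|\omega|^3(1+|b|)^3e^{\rho b}e^{ru(1-\cos\omega)}.$$

The factor $(1+|b|)^3e^{\rho b}$ is bounded. Laplace's method in (22) therefore gives, uniformly in $b$,

$$\psi(u,u+b)=-c_0e^{\mu_*u}u^{-3/2}\big[h(e^b)+O(1/u)\big],\qquad c_0=\frac{\sqrt r}{2\sqrt\pi}. \tag{27}$$

This also holds for $b\le-u$, where $|\psi|\le2$ and $h(e^b)=O(1/u)$. Use (27) for $k\le\sqrt m$, and (10) with $\eta=\rho$ for $\sqrt m<k\le2m$. Whenever $b_k\le K$ we obtain

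$$\|\psi_k/s_m+c_0h_k\|_k\le Ck^{-\mu_*}(1+\log k)^3/\log m. \tag{28}$$

Now fix $n$, divide (17) by $s_m$, and let $m\to\infty$. Applying $A$ to (27) gives $\Gamma_0(u)\sim c_0\rho^{-2}e^{\mu_*u}u^{-3/2}$, and hence $I/s_m\to-c_0Z_n$.

By (28) and Azuma's inequality, $M/s_m$ differs from $-c_0\sum_{k=n}^{2m-1}\Delta_k(h)$ by more than $\delta$ with probability at most $2\exp(-\delta^2(\log m)^2/C)$, after truncation. This is summable in $m$, so $M/s_m\to-c_0\sum_{k\ge n}\Delta_k(h)$ almost surely.

By (13), (20) and (28), the quantities $|E|/s_m$ and $Q/s_m$ are bounded by the tails from $n$ of convergent series. Letting $n\to\infty$, we conclude that

$$(\tau_m-m)/s_m\to W:=c_0Z/p. \tag{29}$$

Together with (8), this proves (2).

It remains to show that $Z$ has no atoms. The idea is that $Z_n$ is very sensitive to the state $Y_n$, while $Z-Z_n$ is not. Fix $z\in\mathbb R$ and consider the events

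$$\mathcal E_n=\Big\{Z=z,\ \ \sup_{k\ge n}|b_k|\le1,\ \ \sum_{k\ge n}k^{-\mu_*}|b_k|\le1\Big\}.$$

By (2), $k^{-\mu_*}|b_k|=O(k^{-1}(\log k)^{-3/2})$. Hence $\mathcal E_n$ increases to $\{Z=z\}$, up to a null set. Let $\mathcal S_n$ be the set of $n$-fragment states from which $\mathcal E_n$ has probability at least $3/4$. By the Markov property and Lévy's zero–one law, almost surely on $\{Z=z\}$ we have $Y_n\in\mathcal S_n$ for all large $n$.

Regard $Z_n$ as a function of the state. We claim that if $y,y'\in\mathcal S_n$ and $d=\max_i|\log(y_i/y_i')|$, then

$$|Z_n(y)-Z_n(y')|\le C_1d, \tag{30}$$

where $C_1$ depends only on $p$. To see this, run both processes with the same $J_k$ and $U_k$. Neither cutting nor sorting increases $d$, so lengths of equal rank always differ by a factor of at most $e^d$. When $|b_k|,|b'_k|\le1$, the first three terms of (26) for the two processes differ by at most

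$$Cdk^{-\mu_*}(|b_k|+|b_k'|),\qquad Cdk^{-\mu_*},\qquad Cdk^{-1-\mu_*},$$

respectively. The last bound follows from (5), because $y\partial_y$ commutes with $A$. By Chebyshev's inequality, the difference of the martingale series, restricted to such $k$, is at most $Cd$ in modulus with probability at least $3/4$. With probability at least $1/4$, this happens and $\mathcal E_n$ occurs for both processes. Both limits then equal $z$, and summing (26) gives (30).

Now label the fragments by their ancestry, and call the descendants of one initial fragment a *family*. For each of the finitely many orders of splitting up to time $n$, the map from $(U_{n_0},\dots,U_{n-1})$ to the lengths is a diffeomorphism onto the set $\Sigma$ of positive vectors with the prescribed family totals. So for each order, the law of the labelled state is absolutely continuous on $\Sigma$. Almost surely, then, if $Y_n\in\mathcal S_n$ it is a Lebesgue density point of $\mathcal S_n$ in $\Sigma$.

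At a density point $y$, let $v$ be any vector that sums to zero over each family. Then $\mathcal S_n$ contains points $y+tv+o(t)$ as $t\to0$, and (30) gives

$$\Big|\sum_iv_i\,\partial_iZ_n(y)\Big|\le C_1\max_i|v_i|/y_i. \tag{31}$$

The analytic function $h'$ is not constant, so it is strictly monotone on some interval inside $(1/2,1)$. Choose $n_0+1$ disjoint closed subintervals of it, each of positive length. By Theorem 1 there is $\delta>0$ such that, for large $n$, each subinterval contains $ny_i/c$ for at least $\delta n$ members of some one family. There are only $n_0$ families, so two subintervals share a family. Put $v_i=c/n$ on $\lfloor\delta n\rfloor$ of its members in the first subinterval, $v_i=-c/n$ on as many in the second, and $v_i=0$ elsewhere.

The left side of (31) is then at least a positive constant times $n^{1-\mu_*}$, while the right side is at most $2C_1$. This is impossible for large $n$. Hence $\mathbb P(Z=z)=0$ for every $z$, and in particular $W\ne0$ almost surely.

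## 8. Scaling

We now transfer these results to the size distribution, for any $p\in(0,1]$. Let $G(n,m)$ be the number of fragments longer than $c/m$ at time $n$, and let $w=\log(m/n)$ range over a compact subset of $(0,\infty)$.

With $v_k=\log(k/n)$, the sequence $\varphi_k(y)=\pi_{-v_k}([0,\log(my/c)))$ is harmonic. It vanishes for $y\le c/m$, and $\langle Y_n,\varphi_n\rangle=G(n,m)$. For $a=\log(my/c)>0$ we have $A\varphi_k(y)=\Lambda(v_k,a)$, where

$$\Lambda(v,a)=\frac1{2\pi i}\oint\frac{\kappa(\lambda)}{\lambda}e^{-q\kappa(\lambda)v+\lambda a}\,d\lambda$$

and the contour encloses $-1$ and $0$. This function is entire and of exponential type. Its Laplace transform in $a$ is $\kappa(\lambda)e^{-q\kappa(\lambda)v}/\lambda$.

Sum (4) from $n$ to $2m-1$, and apply Azuma's inequality and the Borel–Cantelli lemma over the pairs $(n,m)$. Almost surely, and uniformly in $w$,

$$G(n,m)=-p\sum_{k=n}^{\tau_m-1}\Lambda(v_k,w-v_k+b_k)+O(\sqrt n\log n).$$

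Taylor expansion and (19) give

$$\frac{G(n,m)}n=G_0(w)-\frac pn\sum_{k=n}^{m-1}\partial_a\Lambda(v_k,w-v_k)\,b_k-p\Lambda(w,0)\frac{\tau_m-m}n+O\Big(n^{2\gamma-2}+\frac{\log n}{\sqrt n}\Big), \tag{32}$$

where $G_0(w)=-p\int_0^we^v\Lambda(v,w-v)\,dv$. The Laplace transform of $G_0$ is

$$\frac{-p\kappa(\lambda)}{\lambda(\mu(\lambda)-1)}=\frac p{\lambda(\lambda+p)},$$

so $G_0(w)=1-e^{-pw}$.

For $m=\lfloor c/(xL_n)\rfloor$, the count $n(1-\Phi_n(x))$ lies between $G(n,m)$ and $G(n,m+1)$. In both of these $w=-\log x-b_n+O(1/n)$. By (19) and (32), $\Phi_n(x)-x^p=O(n^{\gamma-1})$ for every $\gamma>\gamma_0$. This completes the proof of Theorem 2.

For $p<1/2$, put $\epsilon_n=n^{-\theta}(\log n)^{-3/2}$ and take $\gamma$ close to $\mu_*$. Inserting (2) and (29) into (32) gives $G(n,m)/n=G_0(w)+W\epsilon_nG_1(w)+o(\epsilon_n)$, where

$$G_1(w)=-p\int_0^we^{\mu_*v}\partial_a\Lambda(v,w-v)\,dv-pe^{\mu_*w}\Lambda(w,0).$$

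By (16), the Laplace transform of $G_1$ is

$$\frac{-p\kappa(\lambda)}{\mu(\lambda)-\mu_*}=\frac{p(\lambda-1)}{(\lambda-\rho)^2},$$

so $G_1(w)=pe^{\rho w}(1-(1-\rho)w)$. Substituting $w=-\log x-b_n+O(1/n)$ gives (3), and completes the proof of Theorem 3.

## 9. Summary and Conclusions

The stationary distributions of Models A and B are reached almost surely from every finite initial state. The same is true for any combination of a probability $p>0$ with a splitting density, and the limit is then given by (1).

In Model B the stationary density $px^{p-1}$ varies smoothly with $p$, but the approach to it changes at $p=1/2$. For $p\ge1/2$ the largest length has Gaussian fluctuations. Unlike the transition in [11], there is no logarithmic correction at the threshold itself. For $p<1/2$ a single random number $W$ fixes the leading correction to both the largest length and the scaling function. At $p=1/3$, the value simulated in [1], the exponent is $\theta=8/3-4/\sqrt3\approx0.357$.

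We have not treated Model C of [1], where the selection rate depends on the length, nor the fluctuations for non-uniform cuts. The identity (12) holds for every splitting density, so it gives a starting point for the second problem.
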